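\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\mathsf d}
\renewcommand{\d}{\,\mathrm d}

\title{\bf An Intrinsic Construction of Contracting Transport Maps on Two-Spheres}
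\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Aryan, Han, and Zhu proved that every smooth two-sphere of curvature at least one is the image of the unit sphere under a bi-Lipschitz contraction preserving normalized area, as E.~Milman had conjectured. Their argument rests on the Weyl embedding theorem and on the convergence of inverse mean curvature flow. We give a short proof that uses neither.

We keep the area form fixed and deform the metric by an ordinary differential equation along which the curvature is known explicitly. One pointwise inequality, derived from a weighted $L^2$ estimate in the plane, bounds the speed of the deformation and gives the contraction. The resulting map is a smooth diffeomorphism, and its Lipschitz constant is less than one unless the target is the unit sphere.
\end{abstract}

\setcounter{tocdepth}{1}
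\tableofcontents

\section{Introduction}
\subsection*{Motivation and background}
By a theorem of Caffarelli \cite{Caffarelli}, a probability measure that is more log-concave than the standard Gaussian is a $1$-Lipschitz image of it. E.~Milman asked for a Riemannian counterpart, with the round sphere as the model and a lower Ricci bound as the hypothesis \cite[Conjecture~4]{Milman}.

\begin{conjecture}[E. Milman]
If a smooth metric $g$ on $\Sph^n$ satisfies $\operatorname{Ric}_g\geq(n-1)g$, then some $1$-Lipschitz map $(\Sph^n,g_\can)\to(\Sph^n,g)$ carries normalized volume to normalized volume.
\end{conjecture}

Such a map transfers isoperimetric, concentration, and eigenvalue inequalities from the model to the target. For metrics near a round one of radius less than one, contractions were found by Serres in dimension two \cite{Serres} and by Ge and Serres in all dimensions \cite{GeSerres}. In general the eigenvalue comparison, and with it the conjecture, fails for $n\geq4$ by work of Aryan \cite{Aryan} and for $n=3$ by work of Lin, Wang, and Xu \cite{LinWangXu}. The latter paper proves the eigenvalue comparison for $n=2$.

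Aryan, Han, and Zhu then settled the conjecture for $n=2$ \cite[Theorem~1.1]{AHZ}. Theirs is the only earlier proof known to us. When $K_g>1$, they embed the surface isometrically in $\Sph^3$ by Lu's solution of the Weyl problem \cite{Lu}, and show that the embedding is smooth by Pogorelov's regularity theorem \cite{Pogorelov}. By a theorem of Makowski and Scheuer \cite{MakowskiScheuer}, inverse mean curvature flow moves the image to an equator. The contraction is a subsequential limit of the backward flow maps, and a second limit handles $K_g\geq1$. Most of the analysis is thus contained in three substantial theorems on nonlinear elliptic and parabolic equations.

\subsection*{Main results}
We prove the theorem of Aryan, Han, and Zhu without these three results, and in a slightly stronger form.

\begin{theorem}[Milman's conjecture in dimension two]\label{thm:main}
Let $g$ be a smooth metric with $K_g\geq1$ on a surface $M$ diffeomorphic to $\Sph^2$, and put $a=\vol_g(M)/4\pi$. There is a smooth diffeomorphism $T:(\Sph^2,g_\can)\to(M,g)$ with
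\[
 T_\#\frac{\d\vol_\can}{4\pi}=\frac{\d\vol_g}{\vol_g(M)},
 \qquad L:=\Lip(T)\leq1,
\]
and
\begin{equation}\label{eq:bilip}
 \frac aL\,\dist_\can(x,y)\leq\dist_g(Tx,Ty)\leq L\,\dist_\can(x,y),
 \qquad x,y\in\Sph^2.
\end{equation}
Moreover, $L<1$ unless $K_g\equiv1$.
\end{theorem}

In \cite{AHZ}, the map is a bi-Lipschitz homeomorphism, and $L<1$ is obtained when $K_g>1$ everywhere. Our map is the identity of $M$, with a suitable round metric on the source. That metric comes from the following deformation.

\begin{theorem}[Deformation with fixed area form]\label{thm:flow}
In the setting of Theorem~\ref{thm:main}, suppose that $K_g\not\equiv1$, and put $\kappa_t=e^{-t}+(1-e^{-t})/a$. There is a smooth family of metrics $(g_t)_{t\geq0}$ with $g_0=g$, converging in $C^\infty$ to a metric $g_\infty$, such that
\begin{equation}\label{eq:flow-properties}
 \d\vol_{g_t}=\d\vol_g,
 \qquad
 K_{g_t}=e^{-t}K_g+\frac{1-e^{-t}}a,
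 \qquad
 \partial_t(\kappa_tg_t)>0.
\end{equation}
\end{theorem}

The metrics $\kappa_tg_t$ therefore increase from $g$ to the metric $g_\infty/a$ of curvature one, while their normalized area measure stays the same.

Here is the idea. By Gauss--Bonnet, the average of $K_g$ is $1/a$. We write down a trace-free symmetric tensor $Q_g$ with $\dv\dv Q_g=1/a-K_g$. The equation $\partial_tg_t=2Q_{g_t}$ then fixes the area form and gives $\partial_tK=1/a-K$ at each point. The heart of the proof is Proposition~\ref{prop:bound}: if $K_g\geq\kappa>0$ and $K_g\not\equiv\kappa$, then
\begin{equation}\label{eq:key}
 2\,|Q_g(v,v)|<\Bigl(\frac1{a\kappa}-1\Bigr)g(v,v),\qquad v\neq0.
\end{equation}
For $\kappa=\kappa_t$, the factor on the right is exactly $\kappa_t'/\kappa_t$. This yields the monotonicity in \eqref{eq:flow-properties}, and it also keeps the metrics from degenerating.

\subsection*{Further remarks and overview}

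\paragraph{Prerequisites.}
Besides basic Riemannian geometry, complex analysis, and the Sobolev and Poincar\'e inequalities, we use three textbook facts.
\begin{enumerate}
\item[(U)] A smooth Riemannian two-sphere is conformally diffeomorphic to $\C\cup\{\infty\}$.
\item[(S)] Let $0<\alpha<1$. On a vector bundle over a closed manifold, a linear second-order operator with $C^{0,\alpha}$ coefficients and scalar, positive definite principal symbol is Fredholm of index zero from $C^{2,\alpha}$ to $C^{0,\alpha}$.
\item[(P)] A smooth vector field on an open subset of a Banach space has unique maximal integral curves, which depend smoothly on time and on the initial point.
\end{enumerate}
No result of \cite{AHZ} is used. That paper also treats convex hypersurfaces in all dimensions and several problems with boundary, which we do not consider.

\paragraph{The model case.}
The tensor $Q_g$ is built from the logarithmic potential $\varphi$ of the area form. For the spherical football of curvature one and area $4\pi a$, one has $e^\varphi=1+|z|^{2a}$, and \eqref{eq:key} becomes an equality in the radial and angular directions. For a smooth metric with $K_g\geq1$ and $a<1$, we show that the Hessian of $e^\varphi$ is a positive superposition of the Hessians of $|z-p|^{2a}$, $p\in\C$. The bound \eqref{eq:key} then reduces to the triangle inequality.

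\paragraph{Related work.}
Producing a contraction by reversing a flow toward the model space is an idea of Kim and Milman \cite{KimMilman}. It was applied to evolving metrics in \cite{Serres,AHZ}, and we share with \cite{AHZ} the aim of finding increasing metrics with constant normalized area. Up to constant factors, the function $f$ below is Hamilton's curvature potential \cite{Hamilton}, and $Q_g$ is the Schwarzian tensor of $e^{-2\varphi/a}|\mathrm dz|^2$ in the sense of Osgood and Stowe \cite{OsgoodStowe}. Logarithmic potentials and flows were used to construct bi-Lipschitz maps by Bonk, Heinonen, and Saksman \cite{BHS}.

The $L^2$ argument in Lemma~\ref{lem:positivity} is H\"ormander's \cite{Hormander}. Using such an estimate to find the sign of a second derivative of an integral follows Brascamp and Lieb \cite{BrascampLieb} and Berndtsson \cite{Berndtsson}. The underlying Bochner--Kodaira identity also drives the eigenvalue comparison in \cite{LinWangXu}. Formula \eqref{eq:riesz-one} is an instance of the classical inversion of Riesz potentials \cite{Landkof}. Treating a geometric evolution as an ordinary differential equation, and deducing spatial smoothness from diffeomorphism invariance, is the method of Ebin and Marsden \cite{EbinMarsden}. We prove what we need from these sources.

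\paragraph{Organization.}
Section~\ref{sec:tensor} defines $Q_g$ and proves \eqref{eq:key}. Section~\ref{sec:flow} solves $\partial_tg_t=2Q_{g_t}$ and deduces both theorems.

\section{The Schwarzian tensor of the area potential}\label{sec:tensor}

\subsection{Definition and basic identities}
Let $g$ be any smooth metric on $M$, with curvature $K$ and area $4\pi a$. Orient $M$ and use (U) to choose a holomorphic coordinate $z:M\to\C\cup\{\infty\}$. Write $g=4\rho\,|\mathrm dz|^2$. Subscripts $z,\bar z$ denote partial derivatives, and $\mathrm dA$ is Lebesgue measure on $\C$. Then
\[
 \int\rho\d A=\pi a,\qquad
 \Delta=\rho^{-1}\partial_z\partial_{\bar z}\ \text{ on functions},\qquad
 (\log\rho)_{z\bar z}=-2K\rho.
\]
The potential
\[
 \varphi(z):=\frac1\pi\int\log|z-\zeta|^2\,\rho(\zeta)\d A(\zeta)
\]
is smooth on $\C$ and satisfies $\varphi_{z\bar z}=\rho$. Define
\begin{equation}\label{eq:definitions}
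 f:=\frac12\log\rho+\frac\varphi a,\qquad
 q:=\varphi_{zz}+\frac{\varphi_z^2}a,\qquad
 Q_g:=q\d z^2+\bar q\d\bar z^2.
\end{equation}
On tensors, $\Delta$ denotes the rough Laplacian $\tr\nabla^2$.

\begin{lemma}\label{lem:identities}
The function $f$ and the trace-free symmetric tensor $Q_g$ extend smoothly to $M$, and $Q_g$ does not depend on the coordinate $z$. They satisfy
\begin{equation}\label{eq:identities}
 \Delta f=\frac1a-K,\qquad
 \dv Q_g=\mathrm df,\qquad
 (\Delta-2K)Q_g=2\nabla^2f-(\Delta f)g.
\end{equation}
\end{lemma}

\begin{proof}
Any other coordinate $w$ is given by $z=m(w)$ with $m$ a M\"obius map. We mark the corresponding objects by a tilde. Since $|m(w)-m(\zeta)|^2=|m'(w)|\,|m'(\zeta)|\,|w-\zeta|^2$,
\begin{equation}\label{eq:mobius}
 \tilde\rho=|m'|^2\rho\circ m,\qquad
 \tilde\varphi=\varphi\circ m-a\log|m'|+\text{const}.
\end{equation}
Hence $\tilde f=f\circ m+\text{const}$, and
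\[
 \tilde q-(m')^2\,q\circ m
 =-\frac a2\Bigl[\Bigl(\frac{m''}{m'}\Bigr)'-\frac12\Bigl(\frac{m''}{m'}\Bigr)^2\Bigr]=0.
\]
This proves independence of the coordinate. Taking $m(w)=1/w$ gives smoothness at $z=\infty$.

The first identity in \eqref{eq:identities} is immediate. For the others, recall that $g_{z\bar z}=2\rho$ and that the only nonzero Christoffel symbols are $\Gamma_{zz}^z=(\log\rho)_z$ and its conjugate. Thus
\[
 \nabla_{\bar z}q=q_{\bar z}=\rho_z+\frac2a\rho\,\varphi_z=2\rho f_z,
\]
which is the second identity. Also $\nabla_{\bar z}\nabla_zq=\nabla_z\nabla_{\bar z}q+4K\rho q$, so
\[
 (\Delta Q_g)_{zz}
 =\frac1{2\rho}\bigl(\nabla_z\nabla_{\bar z}q+\nabla_{\bar z}\nabla_zq\bigr)
 =2\nabla_z\nabla_zf+2Kq.
\]
This is the third identity, since both of its sides are real and trace-free.
\end{proof}

\subsection{The pointwise bound}
In the next two lemmas we assume that $K\geq1$ and $K\not\equiv1$, so that $0<a<1$ by Gauss--Bonnet. Set
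\[
 V:=e^\varphi,\qquad F:=V_{zz\bar z\bar z}.
\]
By \eqref{eq:mobius} with $m(w)=1/w$, both $|z|^{-2a}V$ and $|z|^4\rho$ are smooth positive functions of $1/z$ near $z=\infty$. Hence, as $z\to\infty$,
\begin{equation}\label{eq:asymptotics}
 V\asymp|z|^{2a},\quad
 \rho\asymp|z|^{-4},\quad
 \varphi_z=\frac az+O(|z|^{-2}),\quad
 \partial_z^i\partial_{\bar z}^jV=O(|z|^{2a-i-j}).
\end{equation}
In particular, $F=O(|z|^{2a-4})$ is bounded and integrable, and
\[
 \mu(p):=-\frac1{\pi^2}\int|z-p|^{-2a}F(z)\d A(z)
\]
is a bounded continuous function on $\C$. The curvature hypothesis determines its sign.

\begin{lemma}\label{lem:positivity}
We have $\mu\geq0$.
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: a Hermitian metric of nonnegative curvature.}
For $s,t:\C\to\C^2$, put $\langle s,t\rangle:=t^*Hs$, where
\[
 H:=\begin{pmatrix}V&V_z\\ V_{\bar z}&V_{z\bar z}\end{pmatrix}.
\]
Since $V_z=V\varphi_z$ and $V_{z\bar z}=V(|\varphi_z|^2+\rho)$, we have
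\begin{equation}\label{eq:norm}
 \langle s,s\rangle=V\bigl(|s_1+\varphi_zs_2|^2+\rho|s_2|^2\bigr),
 \qquad \det H=V^2\rho.
\end{equation}
Thus $H$ is positive definite. Let $B:=H^{-1}H_z$ and $\Theta:=-B_{\bar z}$. Differentiating $H_z=HB$ gives
\begin{equation}\label{eq:curvature}
 H_{z\bar z}=B^*HB-H\Theta.
\end{equation}
Hence $H\Theta$ is Hermitian, that is, $\Theta$ is self-adjoint for $\langle\cdot,\cdot\rangle$.

The first column of $H_z$ is the second column of $H$. The first column of $B$ is therefore constant, and that of $\Theta$ vanishes. So the eigenvalues of $\Theta$ are $0$ and
\[
 \tr\Theta=-(\log\det H)_{z\bar z}=2(K-1)\rho\geq0.
\]
Consequently $\Theta\geq0$. Let $e:=(0,1)^{\mathsf T}$ and $u:=Be$. The definition of $\Theta$ and the lower right entry of \eqref{eq:curvature} give
\begin{equation}\label{eq:F}
 u_{\bar z}=-\Theta e,\qquad
 F=\langle u,u\rangle-\langle e,\Theta e\rangle.
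\end{equation}
Both $F$ and $\langle e,\Theta e\rangle\leq V_{z\bar z}\tr\Theta$ are $O(|z|^{2a-4})$, and hence so is $\langle u,u\rangle$.

\smallskip
\noindent\emph{Step 2: a dense subspace.}
Fix $p\in\C$ and $\varepsilon>0$, and let $\omega:=(\varepsilon+|z-p|^2)^{-a}$. Let $\mathcal H$ be the $L^2$ space of maps $\C\to\C^2$ with inner product $(s,t):=\int\langle s,t\rangle\,\omega\d A$. By Step~1, $u\in\mathcal H$. For $s\in C_c^\infty(\C,\C^2)$, put
\[
 Ds:=(\omega H)^{-1}(\omega Hs)_z=s_z+Bs+(\log\omega)_z\,s.
\]
Integration by parts gives $(Ds,t)=-(s,t_{\bar z})$ for every smooth $t$.

We claim that the maps $Ds$ are dense in $\mathcal H$. If $t\in\mathcal H$ is orthogonal to all of them, then $t_{\bar z}=0$ in the sense of distributions, so $t$ is entire. Since $V\omega\asymp1$, formula \eqref{eq:norm} shows that
\[
 \int\bigl(|t_1+\varphi_zt_2|^2+\rho|t_2|^2\bigr)\d A<\infty.
\]
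As $\rho\asymp|z|^{-4}$, the entire function $t_2$ is constant. By \eqref{eq:asymptotics}, the function $t_1+at_2/z$ is then square integrable on $\{|z|>1\}$. Its Laurent series can contain only powers $z^j$ with $j\leq-2$, so $t_1=t_2=0$. This proves the claim.

\smallskip
\noindent\emph{Step 3: the $L^2$ estimate.}
Let $\theta:=-(\log\omega)_{z\bar z}=a\varepsilon(\varepsilon+|z-p|^2)^{-2}>0$. For $s\in C_c^\infty(\C,\C^2)$ we have $(Ds)_{\bar z}=D(s_{\bar z})-(\Theta+\theta)s$, and therefore
\[
 \norm{Ds}^2=\norm{s_{\bar z}}^2+\bigl(s,(\Theta+\theta)s\bigr)\geq(s,\Theta s).
\]
By \eqref{eq:F} and the Cauchy--Schwarz inequality for the nonnegative form $(\cdot,\Theta\,\cdot)$,
\[
 |(Ds,u)|^2=|(s,\Theta e)|^2\leq(s,\Theta s)(e,\Theta e)\leq\norm{Ds}^2(e,\Theta e).
\]
Density now gives $\norm u^2\leq(e,\Theta e)$. By \eqref{eq:F}, this says that $\int F\omega\d A\leq0$. Letting $\varepsilon\downarrow0$, we obtain $\mu(p)\geq0$ by dominated convergence.
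\end{proof}

The second derivatives of $V$ can be recovered from $\mu$.

\begin{lemma}\label{lem:riesz}
For every $z\in\C$,
\begin{align}
 V_{z\bar z}(z)&=\int|z-p|^{2a-2}\mu(p)\d A(p),\label{eq:riesz-one}\\
 V_{zz}(z)&=\frac{a-1}a\int\frac{\bar z-\bar p}{z-p}\,|z-p|^{2a-2}\mu(p)\d A(p).\label{eq:riesz-two}
\end{align}
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: the first formula.}
After a translation, it suffices to prove \eqref{eq:riesz-one} at the origin. Green's formula and \eqref{eq:asymptotics} give
\begin{equation}\label{eq:green}
 \int F\d A=0,\qquad \int F(z)\log|z|\d A(z)=\frac\pi2V_{z\bar z}(0).
\end{equation}
Let $J(r):=\int_{|p|<r}|p|^{2a-2}|1-p|^{-2a}\d A(p)$. The integrand is locally integrable and equals $|p|^{-2}+O(|p|^{-3})$ at infinity. Hence $J(r)-2\pi\log(1+r)$ is bounded on $(0,\infty)$ and has a limit $c$ as $r\to\infty$. By Fubini's theorem, the substitution $p\mapsto zp$, and $\int F\d A=0$,
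\[
 \int_{|p|<R}|p|^{2a-2}\mu(p)\d A(p)
 =-\frac1{\pi^2}\int\bigl[J(R/|z|)-2\pi\log R\bigr]F(z)\d A(z).
\]
For $R\geq1$, the bracket is bounded in absolute value by $C(1+|\log|z||)$, and it tends to $c-2\pi\log|z|$ as $R\to\infty$. By dominated convergence and \eqref{eq:green}, the right side tends to $V_{z\bar z}(0)$. Since $\mu\geq0$, this proves \eqref{eq:riesz-one}, with an absolutely convergent integral.

\smallskip
\noindent\emph{Step 2: the second formula.}
Let $Z(z)$ be the right side of \eqref{eq:riesz-two}. It is continuous, because $\mu$ is bounded and the integral converges at infinity locally uniformly in $z$. By \eqref{eq:riesz-one}, $|Z|\leq(1/a-1)V_{z\bar z}$, so $Z-V_{zz}$ tends to zero at infinity.

The kernels in \eqref{eq:riesz-one} and \eqref{eq:riesz-two} are the distributional derivatives $k_{z\bar z}$ and $k_{zz}$ of the single function $k=a^{-2}|z-p|^{2a}$. Fubini's theorem therefore gives $Z_{\bar z}=(V_{z\bar z})_z=(V_{zz})_{\bar z}$ in the sense of distributions. Thus $Z-V_{zz}$ is entire, and it vanishes by Liouville's theorem.
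\end{proof}

\begin{proposition}[Pointwise bound]\label{prop:bound}
Let $g$ be a smooth metric on $M$ of area $4\pi a$. If $K\geq\kappa$ and $K\not\equiv\kappa$ for a constant $\kappa>0$, then \eqref{eq:key} holds for every nonzero tangent vector $v$.
\end{proposition}

\begin{proof}
Replacing $g$ by $\kappa g$ multiplies $a$, $\rho$, $\varphi$, and $Q_g$ by $\kappa$, so we may assume that $\kappa=1$. Given a point of $M$, choose the coordinate so that this point is $z=0$. By \eqref{eq:mobius}, the further change $z=w/(1+cw)$ adds $ac$ to $\varphi_z(0)$, so we may also assume that $\varphi_z(0)=0$. At the origin we then have $V_{zz}=Vq$ and $V_{z\bar z}=V\rho$.

The function $\mu$ is continuous and nonnegative, and it is not identically zero by \eqref{eq:riesz-one}. It is therefore positive on some disk, where $\bar p/p$ is not constant. Lemma~\ref{lem:riesz} and the strict triangle inequality give
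\[
 |q(0)|<\Bigl(\frac1a-1\Bigr)\rho(0).
\]
Since $Q_g(v,v)=2\operatorname{Re}(qv^2)$ and $g(v,v)=4\rho|v|^2$ for $v\in\C$, this is \eqref{eq:key}.
\end{proof}

\section{Contractions from a deformation with fixed area form}\label{sec:flow}

\subsection{Existence and convergence}
To continue the solution of $\partial_tg_t=2Q_{g_t}$ for all time, we need the usual $L^2$ estimate for the linear equations \eqref{eq:identities}. We include the argument to show what the constant depends on.

\begin{lemma}\label{lem:elliptic}
Fix a smooth metric $g_0$ on $M$, an integer $k\geq0$, and $\Lambda\geq1$. Let $g$ be a smooth metric of area $4\pi a$ with $\Lambda^{-1}g_0\leq g\leq\Lambda g_0$, with $K\geq1$, and with $|\nabla^jK|\leq\Lambda$ for $0\leq j\leq k$. Then
\[
 \max_{j\leq k}\,\sup_M|\nabla^jQ_g|
 \leq C\max_{j\leq k}\,\sup_M|\nabla^j(K-1/a)|,
\]
where norms and derivatives are those of $g$, and $C=C(g_0,k,\Lambda)$.
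\end{lemma}

\begin{proof}
Let $S$ be a smooth tensor field, and let $*$ denote a metric contraction with universal coefficients. Integration by parts and the Ricci identity give $\norm{\nabla S}_{L^2}^2\leq\norm S_{L^2}\norm{\Delta S}_{L^2}$ and
\[
 \norm{\nabla^2S}_{L^2}^2=\norm{\Delta S}_{L^2}^2
 +\int_M\bigl(K*\nabla S*\nabla S+K*S*\nabla^2S\bigr)\d\vol_g.
\]
This proves the case $j=0$ of
\begin{equation}\label{eq:L2}
 \norm S_{W^{j+2,2}}\leq C\bigl(\norm{\Delta S}_{W^{j,2}}+\norm S_{L^2}\bigr),
 \qquad 0\leq j\leq k.
\end{equation}
The other cases follow by induction on applying the first to $\nabla^jS$, because $\Delta\nabla^jS-\nabla^j\Delta S=\sum_{i=0}^j\nabla^iK*\nabla^{j-i}S$.

Since $g$ is comparable to $g_0$, the first-order Poincar\'e and Sobolev inequalities for functions hold with uniform constants. Subtract from $f$ its mean. Then $\norm f_{L^2}\leq C\norm{\Delta f}_{L^2}$. Pairing the last equation in \eqref{eq:identities} with $Q_g$ and using $K\geq1$ gives $\norm{Q_g}_{L^2}\leq C\norm{\nabla^2f}_{L^2}$. Applying \eqref{eq:L2} to $Q_g$ for $j=0,\dots,k$ in turn, and then to $f$, we obtain
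\[
 \norm{Q_g}_{W^{k+2,2}}\leq C\norm f_{W^{k+2,2}}\leq C\norm{K-1/a}_{W^{k,2}}.
\]
Finally, the scalar embeddings $W^{1,4}\subset L^\infty$ and $W^{1,2}\subset L^4$, together with $|\nabla|S||\leq|\nabla S|$, give $\sup|S|\leq C\norm S_{W^{2,2}}$. Take $S=\nabla^jQ_g$ with $j\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
\noindent\emph{Step 1: a smooth local solution.}
Fix $0<\alpha<1$. The $C^{2,\alpha}$ metrics of positive curvature form an open subset $\mathcal U$ of the Banach space of $C^{2,\alpha}$ symmetric two-tensors. For $h\in\mathcal U$, consider the operator $P_h\phi:=\Delta_h\phi-\int_M\phi\d\vol_h$ on functions and the operator $\Delta_h-2K_h$ on symmetric two-tensors. Both are injective, by integration by parts. By (S), both are isomorphisms from $C^{2,\alpha}$ to $C^{0,\alpha}$. Define
\begin{align*}
 f_h&:=P_h^{-1}\Bigl(\frac{4\pi}{\vol_h(M)}-K_h\Bigr),\\
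 \mathcal Q(h)&:=(\Delta_h-2K_h)^{-1}\bigl(2\nabla_h^2f_h-(\Delta_hf_h)h\bigr).
\end{align*}
The coefficients in these formulas are smooth functions of $h$ and its first two derivatives, and inversion of bounded operators is smooth. Hence $\mathcal Q:\mathcal U\to C^{2,\alpha}$ is smooth. It commutes with pullback by smooth diffeomorphisms. When $h$ is smooth, $\mathcal Q(h)=Q_h$ by \eqref{eq:identities}. By (P), the equation
\[
 \partial_tg_t=2\mathcal Q(g_t),\qquad g_0=g,
\]
has a solution in $\mathcal U$ on a maximal interval $[0,\tau)$.

This solution is smooth on $[0,\tau)\times M$. Indeed, take a chart centered at any point, and a smooth family of diffeomorphisms $\psi_y$ of $M$, for small $y\in\R^2$, that act near the center as translation by $y$. The curve $t\mapsto\psi_y^*g_t$ is the solution starting at $\psi_y^*g$. Since $g$ is smooth, this initial point depends smoothly on $y$ in $C^{2,\alpha}$. By (P), the map $(t,y)\mapsto\psi_y^*g_t$ is smooth. Evaluating at the center of the chart shows that the components of $g_t(y)$ are smooth in $(t,y)$. In particular, $\partial_tg_t=2Q_{g_t}$.

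\smallskip
\noindent\emph{Step 2: area, curvature, and monotonicity.}
Since $Q_{g_t}$ is trace-free, the area form is constant, and so is $a$. Under a trace-free variation $2Q$ of the metric, the Gaussian curvature varies by $\dv\dv Q$ \cite[Theorem~1.174]{Besse}. Thus \eqref{eq:identities} gives $\partial_tK_{g_t}=1/a-K_{g_t}$, that is,
\begin{equation}\label{eq:K}
 K_{g_t}-1/a=e^{-t}(K_g-1/a).
\end{equation}
In particular, $K_{g_t}\geq\kappa_t$ and $K_{g_t}\not\equiv\kappa_t$. We have $1\leq\kappa_t<1/a$ and $\kappa_t'=1/a-\kappa_t=e^{-t}(1/a-1)$. Proposition~\ref{prop:bound} now reads
\begin{equation}\label{eq:speed}
 -\frac{\kappa_t'}{\kappa_t}\,g_t<\partial_tg_t<\frac{\kappa_t'}{\kappa_t}\,g_t.
\end{equation}
The left inequality is $\partial_t(\kappa_tg_t)>0$, so \eqref{eq:flow-properties} holds on $[0,\tau)$. Integrating both inequalities gives
\begin{equation}\label{eq:comparable}
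 a\,g\leq g_t\leq a^{-1}g.
\end{equation}

\smallskip
\noindent\emph{Step 3: global existence and convergence.}
Measure $C^k$ norms with the initial metric and its connection. We claim that for every $k\geq0$,
\begin{equation}\label{eq:Ck}
 \norm{g_t}_{C^k}\leq C_k,\qquad
 \norm{Q_{g_t}}_{C^k}\leq C_ke^{-t},\qquad 0\leq t<\tau.
\end{equation}
For $k=0$, this follows from \eqref{eq:speed} and \eqref{eq:comparable}.

Let $k\geq1$ and assume \eqref{eq:Ck} for $k-1$. The first $k$ covariant derivatives of a function involve at most $k-1$ derivatives of the metric. By \eqref{eq:K}, the $g_t$-covariant derivatives of $K_{g_t}-1/a$ of order at most $k$ are therefore $O(e^{-t})$. By Lemma~\ref{lem:elliptic}, so are those of $Q_{g_t}$. When we pass to the initial connection, all coefficients are bounded by the induction hypothesis, except for one term that is linear in the $k$th derivatives of $g_t$ and in $Q_{g_t}$. Hence
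\[
 \norm{\partial_tg_t}_{C^k}=2\norm{Q_{g_t}}_{C^k}
 \leq Ce^{-t}\bigl(1+\norm{g_t}_{C^k}\bigr),
\]
and Gr\"onwall's inequality proves \eqref{eq:Ck}.

By \eqref{eq:Ck}, $g_t$ converges in $C^\infty$ as $t\uparrow\tau$. By \eqref{eq:K} and \eqref{eq:comparable}, the limit is a metric of curvature at least one, so it lies in $\mathcal U$. If $\tau$ were finite, (P) would extend the solution beyond $\tau$. Thus $\tau=\infty$, and the limit is the required metric $g_\infty$.
\end{proof}

\subsection{Milman's conjecture in dimension two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K_g\equiv1$, then $a=1$ and we set $\hat g:=g$. Otherwise, use Theorem~\ref{thm:flow} to define $\hat g:=g_\infty/a=\lim_{t\to\infty}\kappa_tg_t$. In both cases,
\[
 K_{\hat g}\equiv1,\qquad \d\vol_g=a\d\vol_{\hat g},\qquad g\leq\hat g.
\]
In the second case, $g<\hat g$ at every point.

As $M$ is compact and simply connected, there is an isometry $T:(\Sph^2,g_\can)\to(M,\hat g)$. Regard it as a map into $(M,g)$. Its Jacobian is the constant $a$, so it preserves normalized area. The inequality $g\leq\hat g$ gives $L\leq1$, and compactness gives $L<1$ when $K_g\not\equiv1$. The two singular values of $\mathrm dT$ have product $a$ and are at most $L$, so they are at least $a/L$. Hence $\Lip(T^{-1})\leq L/a$, which proves \eqref{eq:bilip}.
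\end{proof}

Because the contraction is strict, the equality case of the eigenvalue comparison in \cite{LinWangXu} needs no separate argument.

\begin{corollary}[Lin--Wang--Xu]
In the setting of Theorem~\ref{thm:main}, either $(M,g)$ is isometric to the unit sphere, or its Laplace eigenvalues satisfy $\lambda_k(M,g)>\lambda_k(\Sph^2,g_\can)$ for all $k\geq1$.
\end{corollary}

\begin{proof}
With respect to the normalized measures, composition with $T$ preserves $L^2$ norms and multiplies Dirichlet energies by at most $L^2$. The min--max principle gives $\lambda_k(\Sph^2,g_\can)\leq L^2\lambda_k(M,g)$, and $L<1$ unless $K_g\equiv1$.
\end{proof}

\end{document}
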